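\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Val}{\mathbf{Val}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\sqrt{-1}\,}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{center}
{\large\bf An Elementary Proof of the\\ Alesker--Bernig--Schuster Decomposition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent {\bf Abstract.} A short proof is given of the decomposition of the space of continuous translation invariant valuations under $\SO(n)$. The first variation of an $\SO(n)$ finite valuation is shown to be a divergence free tensor field on the sphere. For a highest weight vector, the divergence equation reduces to linear algebra at a single point. Neither the Irreducibility Theorem nor normal cycles, the Rumin complex, characters or branching rules are used. McMullen's conjecture on mixed volumes is recovered as a consequence.
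\end{quote}

\section{Introduction and statement of main results}

Let $n\geq 3$ and let $\mathcal{K}^n$ be the space of convex bodies (non-empty compact convex sets) in $\R^n$, with the Hausdorff metric. A {\it valuation} is a function $\phi$ on $\mathcal{K}^n$ such that
\[\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)\]
for all $K,L\in\mathcal{K}^n$ with convex union. We write $\Val_i$ for the Banach space of continuous, translation invariant, complex valued valuations of degree $i$, that is, with $\phi(tK)=t^i\phi(K)$ for $t>0$. Rotations act on it by $(\vartheta\phi)(K)=\phi(\vartheta^{-1}K)$. The purpose of this article is to give a simple proof of the following theorem of Alesker, Bernig and Schuster \textbf{\cite{ABS}}. (Our conventions on highest weights are fixed in Section 3.)

\begin{satz}\label{main}
For $0\leq i\leq n$, the $\SO(n)$ module $\Val_i$ is a multiplicity free direct sum of irreducible modules. The module with highest weight $(\lambda_1,\ldots,\lambda_{\lfloor n/2\rfloor})$ occurs if and only if
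\begin{enumerate}
\item[(i)] $\lambda_j=0$ for $j>\min\{i,n-i\}$;
\item[(ii)] $|\lambda_j|\neq 1$ for all $j$;
\item[(iii)] $|\lambda_2|\leq 2$.
\end{enumerate}
\end{satz}

As usual, this means that the algebraic direct sum is the dense subspace of $\SO(n)$ finite vectors. Condition (iii) is void for $n=3$. An equivalent statement, also from \textbf{\cite{ABS}}, concerns valuations with values in an $\SO(n)$ module.

\medskip

\noindent{\bf Theorem $\mathbf{1'}$.} {\it Let $\Gamma$ be an irreducible $\SO(n)$ module and $0\leq i\leq n$. The continuous, translation invariant, $\SO(n)$ equivariant valuations $\mathcal{K}^n\to\Gamma$ of degree $i$ form a space of dimension one if the highest weight of $\Gamma$ satisfies (i)--(iii), and of dimension zero otherwise.}

\medskip

The proof in \textbf{\cite{ABS}} starts from the representation of smooth valuations by integrals over the normal cycle \textbf{\cite{Alesker06}}, which was derived from Alesker's Irreducibility Theorem \textbf{\cite{Alesker01}} and the Casselman--Wallach theorem. It then uses the kernel theorem and the Hard Lefschetz Theorem of Bernig and Br\"ocker \textbf{\cite{BB}}, an exact sequence due to Bernig \textbf{\cite{Bernig}}, a determinantal character formula and the branching rule. Hofst\"atter and Knoerr \textbf{\cite{HK}} recently removed the Irreducibility Theorem from the first step. They use instead a localization procedure and a Paley--Wiener--Schwartz theorem for valuations on convex functions, and they rely on \textbf{\cite{ABS}} for the decomposition itself. Kotrbat\'y and Wannerer \textbf{\cite{KW}} found highest weight vectors in terms of differential forms and showed that these are non-zero by computing Rumin differentials. This reproves the existence part of Theorem \ref{main}.

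The present proof uses none of these results. From the theory of valuations it takes only McMullen's polarization theorem and, for $i=n$, Hadwiger's characterization of volume. It has three steps.

First, the variation of an $\SO(n)$ finite valuation is a differential operator in the support function. Continuity and symmetry force this operator to be of order at most two, with a divergence free tensor of coefficients. Second, for a highest weight vector the divergence equation shows that this tensor field is determined by its restriction to one $(n-2)$-dimensional subspace of one tangent space. This gives multiplicity one and the necessity of (i)--(iii). Third, the weights which remain are realized by mixed volumes.

To state the last step, let $z_a=x_{2a-1}+\iu x_{2a}$, let $B$ be the unit ball, and extend the mixed volume $V$ multilinearly from support functions to smooth complex functions on the sphere. Square brackets indicate repeated arguments.

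\begin{satz}\label{hwv}
If $m\geq 2$ and $1\leq k\leq\min\{i,n-i\}$, then
\begin{multline*}
\phi_{k,m}(K)=\sum_{\sigma,\tau\in\mathfrak{S}_k}\sgn(\sigma\tau)\,V\big(K[i],\,B[n-i-k],\\
z_1^{m-2}z_{\sigma(1)}z_{\tau(1)},\ z_{\sigma(2)}z_{\tau(2)},\ \ldots,\ z_{\sigma(k)}z_{\tau(k)}\big)
\end{multline*}
is a non-zero highest weight vector in $\Val_i$. Its weight is $(m,2,\ldots,2,0,\ldots,0)$, with $k$ non-zero entries.
\end{satz}

Several of the ideas are taken from earlier work. The extension of a valuation to smooth functions is due to Goodey and Weil \textbf{\cite{GW}}. Its locality was found by Alesker \textbf{\cite{Alesker00}}, who also combined it with transitivity on the sphere. Our tensor field plays the role of the closed form attached to a valuation in \textbf{\cite{BB}}, which Bernig and Fu \textbf{\cite{BF}} related to the first variation. That a divergence condition forces a cyclic identity is familiar from Lovelock \textbf{\cite{Lovelock}}, and for related Hessian operators in valuation theory we refer to Knoerr \textbf{\cite{Knoerr24}}. The factor $z_1^{m-2}$, the determinants in isotropic coordinates and the use of double forms in Theorem \ref{hwv} are modelled on \textbf{\cite{KW}}. By Theorem \ref{main}, the $\phi_{k,m}$ agree with the vectors constructed there, up to scaling and conventions.

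\section{Translation invariant valuations}

This section recalls the classical facts on convex bodies which we need, all of which can be found in \textbf{\cite{Schneider}}. We then establish three properties of the multilinear form attached to a valuation.

Let $S$ be the unit sphere in $\R^n$, with metric tensor $I$ and covariant derivative $\nabla$. Functions and tensors are complex valued unless stated otherwise, and vectors are identified with covectors. For $f\in C^\infty(S)$ put $D^2f=\nabla^2f+fI$. If $f$ is the restriction of a homogeneous polynomial of degree $d$, then
\begin{equation}\label{hess}
D^2f(u)=\mathrm{Hess}\,f(u)|_{u^\perp}-(d-1)f(u)I .
\end{equation}
In particular, $D^2$ annihilates linear functions, and every symmetric bilinear form on $u^\perp$ equals $D^2f(u)$ for some $f$.

A real $h\in C^\infty(S)$ with $D^2h$ positive definite is the support function $h_K$ of a convex body $K$, and such bodies are dense in $\mathcal{K}^n$. Thus every real smooth function is a difference of support functions. For $f_1,\ldots,f_n\in C^\infty(S)$,
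\begin{equation}\label{mixed}
V(f_1,\ldots,f_n)=\frac1n\int_S f_1\,\mathsf{D}(D^2f_2,\ldots,D^2f_n)\,du,
\end{equation}
where the mixed discriminant $\mathsf{D}$ is the polarization of the determinant.

The next result is due to McMullen \textbf{\cite{McMullen77}}; see also \textbf{\cite[\textnormal{Section 6.3}]{Schneider}}.

\begin{theorem}\label{polar}
Let $\phi\in\Val_i$, $i\geq1$. There is a unique continuous symmetric map $\bar\phi:(\mathcal{K}^n)^i\to\C$ which is translation invariant and Minkowski linear in each argument and satisfies $\bar\phi(K,\ldots,K)=\phi(K)$.
\end{theorem}

Identifying bodies with their support functions and extending multilinearly, we obtain a symmetric $i$-linear form on $C^\infty(S)$, again denoted by $\bar\phi$. It vanishes if one argument is a linear function. The map $\phi\mapsto\bar\phi$ is linear, injective and $\SO(n)$ equivariant. Parts (a) and (c) of the following lemma are known \textbf{\cite{GW,Alesker00}}; we include the short proofs.

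\begin{lem}\label{form}
Let $\phi\in\Val_i$, $i\geq 1$.
\begin{enumerate}
\item[(a)] The form $\bar\phi$ is bounded with respect to the $C^2$ norm.
\item[(b)] If $f_1,\ldots,f_i$ vary in a $C^2$ bounded set and $f_1\to0$ uniformly, then $\bar\phi(f_1,\ldots,f_i)\to0$.
\item[(c)] If $f$ and $g$ have disjoint supports, then $\bar\phi(f,g,\ldots)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a constant $c$ such that, for every real $f$ with $\|f\|_{C^2}\leq1$, the function $f+c$ is the support function of a body in $(c+1)B$. These bodies lie in a compact set, on whose $i$-th power $\bar\phi$ is bounded and uniformly continuous. Writing $f_j=(f_j+c)-c$ and expanding gives (a) and (b).

In (c) we may assume that $f,g\geq0$, by taking real and imaginary parts and adding large multiples of cut-off functions. Let $h=h_Q$ be smooth with $D^2h$ positive definite. For small $s,t>0$ there are bodies $K,L,M\subseteq Q$ with
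\[h_K=h-sf,\qquad h_L=h-tg,\qquad h_M=h-sf-tg .\]
Since $h_M=\min\{h_K,h_L\}$, we have $M=K\cap L$. Let $x\in Q$. The set $\{u\in S:\langle x,u\rangle>h_M(u)\}$ is connected, being the radial projection of a convex cone. It is covered by the disjoint open sets $\{f>0\}$ and $\{g>0\}$, so it misses one of them. Accordingly $x\in K$ or $x\in L$. Thus $Q=K\cup L$ and
\[\phi(Q)+\phi(M)=\phi(K)+\phi(L).\]
The coefficient of $st$ gives $\bar\phi(f,g,h,\ldots,h)=0$. As $h$ ranges over an open set of real functions, (c) follows by polarization.
\end{proof}

A valuation is {\it $\SO(n)$ finite} if its orbit spans a finite dimensional space. By the Peter--Weyl theorem, these valuations form a dense subspace $\Val_i^f$ of $\Val_i$, which is an algebraic direct sum of irreducible modules.

\section{Irreducible representations of $\SO(n)$}

Here we fix our conventions on highest weights, for which \textbf{\cite{Knapp}} is a general reference, and prove two elementary lemmas.

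Put $l=\lfloor n/2\rfloor$. We use the maximal torus for which the linear functions $z_1,\ldots,z_l$ are weight vectors, and denote their weights by $\epsilon_1,\ldots,\epsilon_l$. The positive roots are $\epsilon_a\pm\epsilon_b$ for $a<b$ and, if $n$ is odd, the $\epsilon_a$. A {\it highest weight vector} is a non-zero $\SO(n)$ finite weight vector annihilated by the positive root spaces. It generates an irreducible module $\Gamma_\lambda$, which is determined by the weight $\lambda=\sum\lambda_a\epsilon_a$. The possible $\lambda$ are the integer tuples with
\[\lambda_1\geq\ldots\geq\lambda_{l-1}\geq|\lambda_l|,\qquad \lambda_l\geq0\ \mbox{ if $n$ is odd}.\]
The multiplicity of $\Gamma_\lambda$ in a module is the dimension of the space spanned by its highest weight vectors of weight $\lambda$. These conventions also apply to $\SO(2)$, and to the trivial groups $\SO(1)$ and $\SO(0)$, whose only weight is $0$.

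\medskip

\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] For $k\leq l$, the vector $z_1\wedge\ldots\wedge z_k$ is a highest weight vector of weight $\epsilon_1+\ldots+\epsilon_k$. Every $\Gamma_\lambda$ with $|\lambda_1|=1$ is a summand of some $\Lambda^k\C^n$ with $0<k<n$.
\item[(b)] A tensor product of highest weight vectors is a highest weight vector, and the weights add.
\item[(c)] A highest weight vector of weight $\lambda$ is also a highest weight vector, of weight $(\lambda_2,\ldots,\lambda_l)$, for the subgroup $\SO(n-2)$ which fixes the basis vectors $e_1$ and $e_2$.
\end{enumerate}

Let $X_{jk}\in\mathfrak{so}(n)$ be the element which acts on functions and tensor fields on $S$ as the Lie derivative along $x_j\partial_k-x_k\partial_j$. Put $Y_a=X_{1a}+\iu X_{2a}$ for $a\geq3$. Then $X_{12}z_1=\iu z_1$ and $[X_{12},Y_a]=\iu Y_a$, so $Y_a$ is a sum of positive root vectors. A highest weight vector $P$ of weight $\lambda$ therefore satisfies
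\begin{equation}\label{hw}
X_{12}P=\iu\lambda_1P,\qquad Y_aP=0\quad(3\leq a\leq n).
\end{equation}

\begin{lem}\label{point}
A smooth tensor field $P$ on $S$ which is a highest weight vector does not vanish at $e_1$.
\end{lem}

\begin{proof}
Let $\SO(n-1)$ be the stabilizer of $e_1$. The elements $X_{12},Y_3,\ldots,Y_n$ span a complement of $\mathfrak{so}(n-1)_\C$ in $\mathfrak{so}(n)_\C$. By (\ref{hw}) and the Poincar\'e--Birkhoff--Witt theorem, $P$ generates the same module under $\SO(n-1)$ as under $\SO(n)$. If $P$ vanished at $e_1$, then so would all its rotations, and $P$ would be zero.
\end{proof}

Let $E$ be a Euclidean space and write $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. For $p\geq0$, let $M_p(E)$ be the space of symmetric $p$-linear forms $P$ on $\mathrm{Sym}^2E_\C$ such that
\begin{equation}\label{rankone}
P(\xi\eta,\xi^2,\ldots)=0\qquad\mbox{for all }\xi,\eta\in E.
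\end{equation}
There is no condition for $p\leq1$, and $M_0(E)=\C$. We also regard $P(\xi_1\eta_1,\ldots,\xi_p\eta_p)$ as a tensor with $2p$ vector arguments. Polarizing (\ref{rankone}) in $\xi$ gives the cyclic identity
\begin{equation}\label{cyclic}
P(\xi\eta,\zeta\omega,\ldots)+P(\zeta\eta,\xi\omega,\ldots)+P(\omega\eta,\zeta\xi,\ldots)=0.
\end{equation}
For $\zeta=\eta$ it becomes
\begin{equation}\label{merge}
2P(\eta\xi,\eta\omega,\ldots)=-P(\eta^2,\xi\omega,\ldots).
\end{equation}
These identities extend to complex vectors. By (\ref{rankone}) and (\ref{merge}),
\begin{equation}\label{three}
\mbox{$P$ vanishes whenever three of its vector arguments coincide.}
\end{equation}

The decomposition of tensors with these symmetries is classical (compare \textbf{\cite{Kulkarni}}). We give a direct proof of the part we need.

\begin{lem}\label{algebra}
Suppose that the $\SO(N)$ module $M_p(\R^N)$ contains a highest weight vector $P$ of weight $\mu$. Then $P$ is unique up to scaling, all entries of $\mu$ lie in $\{0,\pm2\}$, and at most $\min\{p,N-p\}$ of them are non-zero. If $\mu=0$, then $P(I,\ldots,I)\neq0$, where $I=e_1^2+\ldots+e_N^2$.
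\end{lem}

\begin{proof}
There are real vectors with $P(\xi_1^2,\ldots,\xi_p^2)\neq0$. By (\ref{rankone}), this value does not change if a multiple of one $\xi_s$ is added to another, so we may take the $\xi_s$ orthonormal. Hence $p\leq N$, and the functional
\[\ev(Q)=Q(e_1^2,\ldots,e_p^2)\]
is non-zero on the module $\Gamma_\mu$ generated by $P$. We now use induction on $N$ and distinguish three cases. Only the first occurs for $N\leq1$.

If $\mu=0$, then $P$ is invariant. We have just seen that $\ev$ is injective on invariant elements, which gives uniqueness. Moreover, $P(e_{a_1}^2,\ldots,e_{a_p}^2)$ equals $\ev(P)$ if the indices are distinct and $0$ otherwise. Thus $P(I,\ldots,I)\neq0$.

The case $|\mu_1|=1$ is impossible. Indeed, $\ev$ is invariant under the diagonal matrices in $\SO(N)$. But for $0<k<N$, each standard basis vector of $\Lambda^k\C^N$ is sent to its negative by such a matrix. Hence no summand of $\Lambda^k\C^N$ carries a non-zero functional with this invariance.

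Finally, let $|\mu_1|\geq2$. Consider the components of $P$ in the basis $v,\bar v,e_3,\ldots,e_N$, where $v=e_1\pm\iu e_2$. Rotations of the $(e_1,e_2)$-plane show that, for the appropriate sign, each non-zero component contains $v$ exactly $|\mu_1|$ more times than $\bar v$. By (\ref{three}), $|\mu_1|=2$, the vector $v$ occurs twice and $\bar v$ does not occur. By (\ref{merge}), $P$ is then determined by the restriction of $P(v^2,\ldots)$ to $\mathrm{span}\{e_3,\ldots,e_N\}$. This restriction is a highest weight vector of weight $(\mu_2,\mu_3,\ldots)$ in $M_{p-1}(\R^{N-2})$, and the induction hypothesis completes the proof.
\end{proof}

\section{The first variation}

In this section we attach a tensor field on $S$ to each $\SO(n)$ finite valuation. Two standard facts from analysis are used. By elliptic regularity, a distribution $T$ on $S$ is smooth if $\Delta^NT$ is a bounded functional on $C^2(S)$ for every $N\geq0$. By Peetre's theorem \textbf{\cite{Peetre}}, a linear map $C^\infty(S)\to C^\infty(S)$ which does not enlarge supports is a differential operator with smooth coefficients; its order is finite since $S$ is compact.

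\begin{prop}\label{variation}
Let $\phi\in\Val_i^f$, $i\geq1$, and put $p=i-1$. There is a unique smooth tensor field $P$ on $S$, with $P(u)\in M_p(u^\perp)$ for all $u$, such that
\begin{equation}\label{rep}
\bar\phi(f,h_1,\ldots,h_p)=\int_S f\,P(D^2h_1,\ldots,D^2h_p)\,du
\end{equation}
for all $f,h_1,\ldots,h_p\in C^\infty(S)$. If $p\geq1$, then $P$ is divergence free: for every orthonormal basis $(b_j)$ of $u^\perp$ and every $\eta\in u^\perp$,
\begin{equation}\label{div}
\sum_j(\nabla_{b_j}P)(b_j\eta,\ldots)=0 .
\end{equation}
The map $\phi\mapsto P$ is linear, injective and $\SO(n)$ equivariant.
\end{prop}

\begin{proof}
{\it Smoothness.} Let $\mathcal{T}$ be the span of all distributions $\bar\psi(\,\cdot\,,h_1,\ldots,h_p)$ with $\psi\in\Val_i^f$ and $h_s\in C^\infty(S)$. Its elements are bounded functionals on $C^2(S)$ by Lemma \ref{form}(a). The orbit of $\psi$ lies in a finite dimensional space, so we may differentiate the identity $\overline{\vartheta\psi}(\vartheta f,\vartheta h_1,\ldots,\vartheta h_p)=\bar\psi(f,h_1,\ldots,h_p)$ in $\vartheta$. For $X\in\mathfrak{so}(n)$ this gives
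\[\bar\psi(Xf,h_1,\ldots,h_p)=-\overline{X\psi}(f,h_1,\ldots,h_p)-\sum_{s=1}^p\bar\psi(f,h_1,\ldots,Xh_s,\ldots,h_p).\]
Thus $\mathcal{T}$ is stable under $\mathfrak{so}(n)$, and hence under $\Delta=\sum_{j<k}X_{jk}^2$. It therefore consists of smooth functions. In particular,
\[\bar\phi(f,h_1,\ldots,h_p)=\int_Sf\,T(h_1,\ldots,h_p)\,du\]
with a symmetric $p$-linear map $T$ into $C^\infty(S)$. This settles the case $p=0$, so let $p\geq1$.

{\it Order.} Fix $h_2,\ldots,h_p$ and put $\mathcal{L}g=T(g,h_2,\ldots,h_p)$. By Lemma \ref{form}(c) and Peetre's theorem, $\mathcal{L}$ is a differential operator. Suppose that its order $d$ exceeds $2$. Since $\bar\phi$ is symmetric, $\mathcal{L}$ equals its transpose $\mathcal{L}^t$. Transposition multiplies the principal symbol by $(-1)^d$, so $d$ is even and $d\geq4$. Choose a real $\rho\in C^\infty(S)$ such that the principal symbol does not vanish identically on $d\rho$. Then, as $t\to\infty$,
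\[e^{-\iu t\rho}\,\mathcal{L}\big(e^{\iu t\rho}\big)=t^d\chi+O(t^{d-1})\]
with a smooth function $\chi\neq0$. Choose $f\in C^\infty(S)$ with $\int_S f\chi\,du=1$. We obtain
\[\bar\phi\big(t^{-2}fe^{-\iu t\rho},\,t^{-2}e^{\iu t\rho},h_2,\ldots,h_p\big)=t^{d-4}\big(1+O(t^{-1})\big).\]
The first two arguments are bounded in $C^2$ and tend to zero uniformly, which contradicts Lemma \ref{form}(b). Hence $\mathcal{L}$ has order at most $2$.

If $D^2g(u)=0$, then $g$ has the same $2$-jet at $u$ as a linear function. Since $\mathcal{L}$ annihilates linear functions, $\mathcal{L}g(u)=0$. By symmetry, $T(h_1,\ldots,h_p)(u)$ depends only on $D^2h_1(u),\ldots,D^2h_p(u)$. This defines a unique field $P$ of symmetric $p$-linear forms satisfying (\ref{rep}). It is smooth, because near each point the bundle of symmetric $2$-tensors has a frame consisting of fields $D^2h$.

{\it Divergence.} With $A=P(\,\cdot\,,D^2h_2,\ldots,D^2h_p)$ we have $\mathcal{L}g=\langle A,\nabla^2g+gI\rangle$. Integration by parts gives
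\[0=\mathcal{L}^tg-\mathcal{L}g=2\langle\dv A,\nabla g\rangle+g\dv\dv A\]
for all $g$. Hence $\dv A=0$. At a point $u$, this reads
\begin{multline}\label{divA}
\sum_j(\nabla_{b_j}P)(b_j\eta,D^2h_2,\ldots,D^2h_p)\\
+\sum_j\sum_{s=2}^pP(b_j\eta,D^2h_2,\ldots,\nabla_{b_j}D^2h_s,\ldots,D^2h_p)=0.
\end{multline}
Take $h_s=\langle\xi_s,\cdot\,\rangle^2$ with $\xi_s\in u^\perp$. By (\ref{hess}), $D^2h_s(u)=2\xi_s^2$. Moreover $\nabla D^2h_s(u)=0$, as this tensor of rank three is invariant under the isometry which fixes $u$ and equals $-\mathrm{id}$ on $u^\perp$. Since squares span $\mathrm{Sym}^2u^\perp$, (\ref{divA}) yields (\ref{div}).

If $p\geq2$, replace $h_2$ by $\langle\xi,\cdot\,\rangle^3$ with $\xi\in u^\perp$. By (\ref{hess}), $D^2h_2(u)=0$ and $\nabla_bD^2h_2(u)=6\langle\xi,b\rangle\xi^2$. Now (\ref{divA}) yields $P(\xi\eta,\xi^2,\xi_3^2,\ldots,\xi_p^2)=0$, so $P(u)\in M_p(u^\perp)$.

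The last assertion follows from (\ref{rep}) and the corresponding properties of the map $\phi\mapsto\bar\phi$.
\end{proof}

\section{Proof of Theorems \ref{main}, $\mathbf{1'}$ and \ref{hwv}}

We first bound the multiplicities from above. We then prove Theorem \ref{hwv}, which shows that the bounds are attained.

\begin{prop}\label{upper}
Let $1\leq i\leq n-1$. A highest weight vector $\phi\in\Val_i$ of weight $\lambda$ is unique up to scaling, and $\lambda$ satisfies (i)--(iii).
\end{prop}

\begin{proof}
Put $p=i-1$ and $E=\mathrm{span}\{e_3,\ldots,e_n\}$. The tensor field $P$ of $\phi$ is a highest weight vector of weight $\lambda$. Let $C\in M_p(E)$ be the restriction of $P(e_1)$ to $E$. We claim that $C\neq0$. For $p=0$ this is Lemma \ref{point}, so let $p\geq1$.

All computations take place at the point $e_1$, whose tangent space has the basis $e_2,\ldots,e_n$. The Lie derivative of $P$ along a vector field $X$ is
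\[(\nabla_XP)(v_1,\ldots,v_{2p})+\sum_{s=1}^{2p}P(v_1,\ldots,\nabla_{v_s}X,\ldots,v_{2p}).\]
At $e_1$, the field $x_1\partial_j-x_j\partial_1$ has value $e_j$ and covariant derivative zero, while for $a\geq3$ the field $x_2\partial_a-x_a\partial_2$ vanishes and has derivative $v\mapsto\langle v,e_2\rangle e_a-\langle v,e_a\rangle e_2$. Thus (\ref{hw}) says that $\nabla_{e_2}P=\iu\lambda_1P$ and, for $a\geq3$,
\[(\nabla_{e_a}P)(v_1,\ldots,v_{2p})=\iu\sum_{s=1}^{2p}P\big(v_1,\ldots,\langle v_s,e_a\rangle e_2-\langle v_s,e_2\rangle e_a,\ldots,v_{2p}\big).\]
For a string $J=(j_2,\ldots,j_{2p})$ of indices in $\{2,\ldots,n\}$, write $P_{j,J}$ for the component $P(e_j,e_{j_2},\ldots,e_{j_{2p}})$, and $J[s\to a]$ for the string with $j_s$ replaced by $a$. After division by $\sqrt{-1}$, the divergence equation (\ref{div}) becomes
\[(\lambda_1+n-2)P_{2,J}+\sum_{s:\,j_s\neq2}P_{j_s,J[s\to2]}-\sum_{s:\,j_s=2}\ \sum_{a=3}^nP_{a,J[s\to a]}=0 .\]
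The sum of $P_{j_s,J[s\to2]}$ over {\it all} $s=2,\ldots,2p$ is $(2-p)P_{2,J}$. Indeed, $s=2$ contributes $P_{2,J}$, and by (\ref{cyclic}) each of the $p-1$ remaining pairs contributes $-P_{2,J}$. Each $s$ with $j_s=2$ contributes $P_{2,J}$ to this sum. So, if $r$ is the number of entries of $J$ equal to $2$, then
\begin{equation}\label{key}
(\lambda_1+n-p-r)\,P_{2,J}=\sum_{s:\,j_s=2}\ \sum_{a=3}^nP_{a,J[s\to a]} .
\end{equation}
For $r\leq1$, the coefficient on the left is positive, and the right hand side is a (possibly empty) sum of components of $C$. For $r\geq2$, we have $P_{2,J}=0$ by (\ref{three}). By the symmetries of $P$, every component containing the index $2$ is of the form $P_{2,J}$. Hence $C=0$ would imply $P(e_1)=0$, contrary to Lemma \ref{point}. This proves the claim.

The linear map $\phi\mapsto C$ is $\SO(n-2)$ equivariant. By the claim, it takes highest weight vectors of weight $\lambda$ injectively to highest weight vectors of weight $(\lambda_2,\ldots,\lambda_l)$ in $M_{i-1}(\R^{n-2})$. By Lemma \ref{algebra}, $\phi$ is unique up to scaling, the entries $\lambda_2,\ldots,\lambda_l$ lie in $\{0,\pm2\}$, and at most $\min\{i,n-i\}-1$ of them are non-zero. This gives (i)--(iii), except that we still have to exclude $\lambda=(1,0,\ldots,0)$.

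In that case the function $F=P(I,\ldots,I)$ depends equivariantly on $\phi$, so it is a spherical harmonic of degree one, that is, a linear function. But $\int_SfF\,du=\bar\phi(f,1,\ldots,1)=0$ for all linear $f$, whence $F=0$. On the other hand, write $I=e_2^2+I_E$ at $e_1$. By (\ref{rankone}), and by (\ref{key}) with $r=1$,
\begin{align*}
F(e_1)&=C(I_E,\ldots,I_E)+p\,P(e_2^2,I_E,\ldots,I_E)\\
&=\Big(1+\frac{p}{n-p}\Big)C(I_E,\ldots,I_E).
\end{align*}
This is non-zero by the last statement of Lemma \ref{algebra}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hwv}]
Being a linear combination of mixed volumes, $\phi_{k,m}$ belongs to $\Val_i$. Let $w=\sum_\sigma\sgn(\sigma)\,z_{\sigma(1)}\otimes\ldots\otimes z_{\sigma(k)}$. Then $\phi_{k,m}$ is the image of $z_1^{\otimes(m-2)}\otimes w\otimes w$ under an equivariant linear map, and this tensor is a highest weight vector of the stated weight. It remains to show that $\phi_{k,m}\neq0$.

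Denote by $g_1^{\sigma\tau},\ldots,g_k^{\sigma\tau}$ the $k$ polynomials in the summand indexed by $(\sigma,\tau)$. If $\phi_{k,m}$ were zero, then so would be its polarization. By (\ref{mixed}), we would have
\begin{equation}\label{disc}
\sum_{\sigma,\tau}\sgn(\sigma\tau)\,\mathsf{D}\big(A_1,\ldots,A_{i-1},I[n-i-k],D^2g_1^{\sigma\tau},\ldots,D^2g_k^{\sigma\tau}\big)=0
\end{equation}
at $e_1$, for all complex symmetric bilinear forms $A_s$ on $e_1^\perp$. We shall choose the $A_s$ so that all summands are non-zero and have the same sign.

Let $W$ be the complexified cotangent space at $e_1$. We regard bilinear forms as elements of the commutative algebra $\bigoplus_q\Lambda^qW\otimes\Lambda^qW$ of double forms, in which $(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$. With $q_j=dx_j\otimes dx_j$ we have $q_j^2=0$ and $I=q_2+\ldots+q_n$. A product of $n-1$ bilinear forms equals their mixed discriminant times $(n-1)!\,q_2\cdots q_n$. Put
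\[\theta_a=dz_a,\qquad\omega_{ab}=\theta_a\otimes\theta_b+\theta_b\otimes\theta_a,\qquad\Theta=\prod_{a=2}^k\theta_a\otimes\theta_a .\]
Note that $\theta_1=\iu dx_2$, so $\theta_1\otimes\theta_1=-q_2$.

For every permutation $\pi$ of a subset of $\{1,\ldots,k\}$, with products taken over this subset,
\begin{equation}\label{sign}
\sgn(\pi)\prod_a\omega_{a\pi(a)}\quad\mbox{is a positive multiple of}\quad\prod_a\theta_a\otimes\theta_a .
\end{equation}
To see this, expand the product. In a non-zero term no $\theta_a$ occurs twice on the left of the tensor sign. So along each cycle of $\pi$ one must choose either $\theta_a\otimes\theta_{\pi(a)}$ throughout or $\theta_{\pi(a)}\otimes\theta_a$ throughout. The term is then $\prod\theta_a\otimes\theta_{\pi'(a)}=\sgn(\pi')\prod\theta_a\otimes\theta_a$, where $\pi'$ arises from $\pi$ by reversing some cycles and thus has the same sign.

At $e_1$ we have $z_1=1$ and $z_a=0$ for $a\geq2$. For an integer $\nu\geq0$, (\ref{hess}) therefore gives
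\[D^2(z_1^\nu z_az_b)=\begin{cases}\omega_{ab}&\mbox{if }a,b\geq2,\\ (\nu+1)\,\omega_{1b}&\mbox{if }a=1<b,\\ \binom{\nu+2}{2}\omega_{11}-(\nu+1)I&\mbox{if }a=b=1.\end{cases}\]
Apply (\ref{sign}) to $\pi=\tau\sigma^{-1}$ and, if $\pi(1)=1$, also to its restriction to $\{2,\ldots,k\}$. We find
\[\sgn(\sigma\tau)\,D^2g_1^{\sigma\tau}\cdots D^2g_k^{\sigma\tau}=-(c_{\sigma\tau}q_2+c'_{\sigma\tau}I)\,\Theta,\qquad c_{\sigma\tau}>0,\quad c'_{\sigma\tau}\geq0.\]
Now let $A_1,\ldots,A_{i-1}$ consist of the forms $\bar\theta_a\otimes\bar\theta_a$, $2\leq a\leq k$, and $i-k$ copies of $I$. For $a\geq2$ we have $(\theta_a\otimes\theta_a)(\bar\theta_a\otimes\bar\theta_a)=-4q_{2a-1}q_{2a}$. The product corresponding to the summand $(\sigma,\tau)$ of (\ref{disc}) is thus
\[-(-4)^{k-1}(c_{\sigma\tau}q_2+c'_{\sigma\tau}I)\,q_3\cdots q_{2k}\,I^{n-2k}.\]
This is a positive multiple of $(-1)^kq_2\cdots q_n$. Hence (\ref{disc}) fails, and $\phi_{k,m}\neq0$.
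\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $i=0$ and $i=n$, conditions (i)--(iii) allow only $\lambda=0$. Accordingly, $\Val_0$ consists of the constants, by continuity, and $\Val_n$ is spanned by the volume, by Hadwiger's theorem \textbf{\cite[\textnormal{p.~79}]{Hadwiger}}.

Let $1\leq i\leq n-1$. In view of Proposition \ref{upper}, we only have to realize each $\lambda$ satisfying (i)--(iii). The weight $0$ is realized by $V(K[i],B[n-i])$. The non-zero weights with $\lambda_l\geq0$ are exactly those of Theorem \ref{hwv}. If $\lambda_l<0$, then $n$ is even, and the reflection $x_n\mapsto-x_n$ takes a submodule of $\Val_i$ with highest weight $(\lambda_1,\ldots,\lambda_{l-1},-\lambda_l)$ to one with highest weight $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem $1'$]
Composition with linear functionals on $\Gamma$ identifies the space in question with $\mathrm{Hom}_{\SO(n)}(\Gamma^*,\Val_i)$. The highest weights of $\Gamma$ and $\Gamma^*$ differ at most in the sign of the last entry, which does not affect (i)--(iii). Theorem \ref{main} and Schur's lemma give the result.
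\end{proof}

\section{Application to mixed volumes}

Since the Irreducibility Theorem was not used, we also obtain a short proof of McMullen's conjecture \textbf{\cite{McMullen80}}. The conjecture was first proved by Alesker \textbf{\cite{Alesker01}}. Knoerr has obtained a stronger form \textbf{\cite{Knoerr25}} and has shown how to deduce it from the normal cycle representation \textbf{\cite{Knoerr26}}.

\begin{koro}
Every $\SO(n)$ finite valuation in $\Val_i$ is a linear combination of mixed volumes $K\mapsto V(K[i],L_1,\ldots,L_{n-i})$, $L_j\in\mathcal{K}^n$. In particular, these mixed volumes span a dense subspace of $\Val_i$.
\end{koro}

\begin{proof}
Their span is $\mathrm{O}(n)$ invariant. By the proof of Theorem \ref{main}, it contains every highest weight vector of $\Val_i$, and hence all of $\Val_i^f$.
\end{proof}

\end{document}
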